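\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,enumitem}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\poly}{\mathrm{poly}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A Sublinear-Time Approximation Scheme for the\\ Nearest Coboundary in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a polynomial-time approximation scheme for finding the coboundary nearest to a given $d$-cochain of the complete complex on $n$ vertices, for every fixed $d$ and every finite abelian coefficient group. Such schemes were known for $d=1$, where the problem includes correlation clustering with two clusters. For $d\ge2$, where it includes finding the two-graph nearest to a $3$-uniform hypergraph, the best ratio known to us was $d+2$. Our algorithm has expected ratio $1+\ve$, takes time $n^d2^{\poly(1/\ve)}$, and reads only $n^d\poly(1/\ve)$ of the $\Theta(n^{d+1})$ input entries, chosen in advance. The dependence on $n$ is optimal, and the scheme can be derandomized in time $n^{\poly(1/\ve)}$. We also obtain approximation schemes for the Gale--Berlekamp game with line switches in any dimension and for dense coboundary expanders, and we show that the exact problem is NP-hard in every dimension.
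\end{abstract}

\section{Introduction}

The distance from a cochain to the coboundaries is a basic quantity in the theory of high-dimensional expansion. It appears in the definition of coboundary expansion by Linial and Meshulam \cite{LM} and Gromov \cite{Gromov}, and it is often called the cosystolic norm \cite{Kozlov}. Computing it is a nearest codeword problem. On general complexes it contains Min-UnCut, and its homological counterpart is NP-hard to approximate within any constant \cite{CF}.

We study the complete complex. In dimension one the variables sit on vertices and every pair of vertices carries a constraint. This is a dense constraint satisfaction problem (CSP), and it has a linear-time approximation scheme \cite{KS}. In dimension two the variables sit on edges and the constraints on triangles. There are now $\Theta(n^2)$ variables, each in only $n-2$ constraints, so the instance is not dense and those algorithms do not apply. We show that a $(1+\ve)$-approximation is nevertheless possible in every dimension.

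\subsection{Applications}

A \emph{two-graph} is a $3$-uniform hypergraph in which every four vertices span an even number of triples \cite{Seidel}. Two-graphs are exactly the $2$-dimensional coboundaries over $\mathbb Z_2$. Our algorithm therefore turns any $3$-uniform hypergraph into a two-graph with a nearly minimum number of changes.

In the Gale--Berlekamp game, each row and column of a square array of lights has a switch, and the goal is to leave few lights on. The exact problem is NP-hard \cite{RV}. A $k$-dimensional array can have one switch per hyperplane or one per axis-parallel line. The first version has an approximation scheme \cite{KS}. The second, whose extremal behavior is studied in \cite{Dum}, is the nearest codeword problem for the dual of a tensor power of the parity code. We give a scheme for it in Section~\ref{sec:other}.

Kaufman and Lubotzky \cite{KL} observed that coboundary expansion amounts to testability of the coboundaries. On the complete complex, the rejection probability of their test determines the distance up to a factor of $d+2$. We estimate the distance up to a factor of $1+\ve$.

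We now state the problem. Let $V=[n]$ and let $A$ be a finite abelian group.

\begin{definition}
A \textbf{$d$-cochain} is a function $f:V^{d+1}\to A$ that vanishes on tuples with a repeated vertex and changes sign when two entries are swapped. We store its values on increasing tuples and so regard it as a function on $(d+1)$-sets. Its \textbf{weight} $|f|$ is the number of sets on which it is nonzero. The \textbf{coboundary} of a $(d-1)$-cochain $g$ is the $d$-cochain
\[
\delta g(x_0,\dots,x_d)=\sum_{i=0}^d(-1)^ig(x_0,\dots,x_{i-1},x_{i+1},\dots,x_d).
\]
\end{definition}

The \textbf{Nearest Coboundary} problem asks, given $f$, for a $g$ minimizing $|f-\delta g|$. Throughout, $d\ge1$ and $A$ are fixed, $0<\ve\le1$, and the polynomials hidden in $\poly(\cdot)$ may depend on the fixed parameters. Drawing a random vertex and doing arithmetic in a field of size $\poly(n/\ve)$ have unit cost.

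\subsection{Contributions and Previous Work}

\paragraph{Nearest Coboundary.}
For $d=1$, approximation schemes follow from work of Bazgan, Fernandez de la Vega and Karpinski \cite{BFK} and of Giotis and Guruswami \cite{GG} over $\mathbb Z_2$, and from work of Karpinski and Schudy \cite{KS} over any finite group. For general $d$, the cone argument that proves the expansion of the complete complex \cite{LM,MW,Gromov} gives a $(d+2)$-approximation. We are not aware of a better ratio for any $d\ge2$. Results on nondeterministic hypergraph testing \cite{KM} estimate optima of this kind to within an additive $\ve n^{d+1}$, which gives no ratio when the optimum is small.

Our main result, Theorem~\ref{thm:main}, achieves ratio $1+\ve$ for every $d$; see Table~\ref{tab}. The algorithm is local. It draws one set $S$ of $\poly(1/\ve)$ random vertices, and its output on a $d$-set $\tau$ depends only on the input inside $\tau\cup S$. The cone argument has the same form with $|S|=1$. We do not optimize the dependence on $\ve$. It is worse than that of \cite{KS} for $d=1$, and the degree of the polynomial grows with $d$.

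\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c}
\textbf{Algorithm}&\textbf{Dimension}&\textbf{Ratio}&\textbf{Time}\\\hline
Exhaustive sampling \cite{BFK,GG}&$1$&$1+\ve$&$n^{O(1/\ve^2)}$\\
Dense fragile CSPs \cite{KS}&$1$&$1+\ve$&$O(n^2)+2^{O(1/\ve^2)}$\\
Random cone \cite{LM,MW,Gromov}&any $d$&$d+2$&$O(n^d)$\\
This paper, randomized&any $d$&$1+\ve$&$n^d2^{\poly(1/\ve)}$\\
This paper, deterministic&any $d$&$1+\ve$&$n^{\poly(1/\ve)}$
\end{tabular}
\caption{Algorithms for Nearest Coboundary. The input has $\Theta(n^{d+1})$ entries.}
\label{tab}
\end{table}

\paragraph{Other problems and lower bounds.}
The analysis applies to any CSP with variables on $t$-sets and constraints on $k$-sets, provided that assignments of low cost are close to optimal ones. Section~\ref{sec:other} gives the consequences. Section~\ref{sec:lower} shows that the exact problem is NP-hard for every $d$ and that $\Omega(n^d)$ queries are necessary. It also shows that fragility, the hypothesis of \cite{KS}, is not enough once the variables sit on pairs.

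\subsection{Techniques and Intuition}

We use local search, and solve for each move with small additive error. Kenyon-Mathieu and Schudy \cite{KMS} combined these two tools for ranking in tournaments.
\begin{enumerate}
\item We start from the cone solution. A \emph{move at a face} $\sigma$ may change all variables that contain $\sigma$. The face can have any size from $0$ to $d$, so moves range from changing everything to changing one variable.
\item The main structural step shows that a solution with no move of large gain is nearly optimal. We take its difference from a nearby optimum and cut it into pieces, each dense around some face. With geometrically spaced density thresholds, few constraints meet two pieces, so the gains of the pieces nearly add up. Moves in links and hierarchies of heavy faces also appear in the expansion proofs of Kaufman, Kazhdan and Lubotzky \cite{KKL} and Evra and Kaufman \cite{EK}.
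\item Since the pieces are dense, additive error suffices when searching for a move. The usual approach is to guess the optimum on a few sampled vertices \cite{AKK,GGR}. Here one vertex carries $\Theta(n^{d-1})$ variables, too many to guess. We instead treat the unknown values as the variables of a new problem on smaller sets, and recurse.
\item We make many moves at once. As in the streaming ranking algorithm of Baweja, Jia and Woodruff \cite{BJW}, we estimate gains from samples, apply a small random fraction of the improving moves together, and use fresh samples for the next batch. Each batch removes a constant fraction of the excess cost.
\item With samples of constant size, some harmful moves pass the test. We show that the probability of this at a face is a tiny multiple of the cost density at that face. The damage is thus proportional to the current cost, however small that is.
\end{enumerate}

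\section{Nearest Coboundary on the Complete Complex}

\subsection{Definitions and Background}

Fix integers $k>t\ge1$ and a finite alphabet $\Sigma$. For Nearest Coboundary, $k=d+1$, $t=d$ and $\Sigma=A$.

\begin{definition}
A \textbf{subset CSP} has one variable for each $t$-subset of $V$. An \textbf{assignment} $g$ gives each variable a value in $\Sigma$. Each $k$-set $Z$ has a cost $c_Z(g)\in\{0,1\}$ that depends only on the variables contained in $Z$. We put $\cost(g)=\sum_Zc_Z(g)$ and $\OPT=\min_g\cost(g)$. The instance is \textbf{$K$-stable}, for $K\ge1$, if for every $g$ some optimal assignment differs from $g$ on at most $K\cost(g)/n^{k-t}$ variables.
\end{definition}

A \emph{face} is a set $\sigma\subseteq V$ with $|\sigma|\le t$, possibly empty. With $m=k-|\sigma|$, put
\[
w(\sigma)=\frac{n^m}{m!},\qquad \cost_\sigma(g)=\sum_{Z\supseteq\sigma}c_Z(g).
\]
At most $w(\sigma)$ of the $k$-sets contain $\sigma$. For a tuple $x$, let $\sigma+x$ be the union of $\sigma$ with the entries of $x$, and let $c_Z=0$ when $|Z|<k$. For uniform $x\in V^m$ we then have
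\begin{equation}\label{eq:mean}
\E_x\,c_{\sigma+x}(g)=\cost_\sigma(g)/w(\sigma).
\end{equation}

\begin{definition}
A \textbf{move at $\sigma$} from $g$ is an assignment $g'$ that agrees with $g$ on all variables not containing $\sigma$. Its \textbf{gain} is $\gain(g')=\cost(g)-\cost(g')=\cost_\sigma(g)-\cost_\sigma(g')$.
\end{definition}

Note that $|\gain(g')|\le w(\sigma)$. The next definition isolates what we need from the cone argument. As for cochains, $|\cdot|$ counts nonzero values.

\begin{definition}
Suppose that $\Sigma=A$ and that $c_Z(g)=1$ exactly when $f(Z)\ne(\partial g)(Z)$. Here $f$ is an $A$-valued function on $k$-sets, and $\partial$ is an additive map such that $(\partial g)(Z)$ depends only on the variables in $Z$. A \textbf{$\kappa$-cone}, for $\kappa\ge1$, is a random additive map $\Lambda$ from functions on $k$-sets to assignments such that
\[
\partial\Lambda\partial=\partial\ \text{ always},\qquad \E|\Lambda e|\le\kappa|e|/n^{k-t}\ \text{ for every }e.
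\]
We also require that $\Lambda$ is specified by at most $k$ random vertices, and that $(\Lambda e)(\tau)$ is computable in constant time from the values of $e$ inside the union of $\tau$ and these vertices.
\end{definition}

\begin{lemma}\label{lem:cone}
An instance with a $\kappa$-cone is $2\kappa$-stable, and $\E\,\cost(\Lambda f)\le(\kappa+1)\OPT$.
\end{lemma}
\begin{proof}
Let $g^\circ$ be optimal. Given $g$, put $e=\partial(g^\circ-g)$, so that $|e|\le\cost(g)+\OPT\le2\cost(g)$. The assignment $g+\Lambda e$ is optimal, since $\partial(g+\Lambda e)=\partial g+e=\partial g^\circ$. Some outcome of $\Lambda$ has $|\Lambda e|\le2\kappa\cost(g)/n^{k-t}$. This proves stability.

Now put $e=f-\partial g^\circ$. Then $f-\partial\Lambda f=e-\partial\Lambda e$. Each variable lies in at most $n^{k-t}$ of the $k$-sets, so $\E|\partial\Lambda e|\le n^{k-t}\E|\Lambda e|\le\kappa\,\OPT$.
\end{proof}

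\begin{lemma}[The cone argument \cite{LM,MW,Gromov}]\label{lem:complete}
Nearest Coboundary has a $(d+1)$-cone.
\end{lemma}
\begin{proof}
For a $d$-cochain $e$ and a vertex $v$, let $e_v(y)=e(v,y)$. Expanding the definition of $\delta$ gives
\begin{equation}\label{eq:cone}
e-\delta(e_v)=(\delta e)_v .
\end{equation}
Take $\Lambda e=e_v$ for a uniform $v$. Since $\delta\delta=0$, equation \eqref{eq:cone} gives $\delta\Lambda\delta=\delta$. Also $\sum_v|e_v|=(d+1)|e|$.
\end{proof}

Moves are found by solving the following kind of problem.

\begin{definition}
A \textbf{game of order $u$} with $P\ge u$ coordinates has one player for each $I\subseteq[P]$ with $|I|\le u$. Player $I$ has a nonempty answer set $\Sigma_I$ of size at most $2^b$, where $b\ge1$. There is a loss function $L:V^P\times\prod_I\Sigma_I\to[0,1]$. A \textbf{strategy} $h$ consists of functions $h_I:V^I\to\Sigma_I$. Its value is $\val(h)=\E_zL(z,(h_I(z_I))_I)$ for uniform $z\in V^P$, and $\opt=\min_h\val(h)$.
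\end{definition}

\begin{theorem}\label{thm:add}
Fix $u\ge0$ and let $0<\xi\le1$. There is a procedure {\sf AdditiveSolve} that takes a list $S$ of $\poly(Pb/\xi)$ independent uniform vertices and defines a strategy $h$ with $\E\,\val(h)\le\opt+\xi$. Each answer $h_I(z_I)$ is computed in time $2^{\poly(Pb/\xi)}$, by evaluating $L$ only at points whose coordinates all occur in $S$ or in $z_I$.
\end{theorem}

The proof is in Appendix~\ref{app}.

\subsection{Formal Description of Algorithm}

For a $K$-stable instance, set
\[
\alpha=\frac\ve8,\qquad\gamma=\frac{\alpha}{4^kK},\qquad\theta=\gamma^{t+1},\qquad\beta=\frac{\alpha\theta}{2^{k+6}}.
\]
Let $p$ be the largest power of $1/2$ with $p\le\theta/2^{k+4}$, and let $P$ be the least power of $2$ with $P\ge16k^2/\theta$. Let $s$ be the least integer with
\begin{equation}\label{eq:s}
s\ge4/\theta\qquad\text{and}\qquad s^2e^{-\theta^2s/32}\le\beta^2 .
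\end{equation}
Finally let $\rho=p\theta(1-2\alpha)/32$. All these parameters and their inverses are at most $\poly(K/\ve)$.

Given an assignment $g$ and a face $\sigma$, we define a game $G(g,\sigma)$ of order $u=t-|\sigma|$ with $P$ coordinates. Players of size $u$ answer in $\Sigma$, and smaller players have a single dummy answer. The loss $L(z,a)$ is the average of the following terms over all $J\subseteq[P]$ of size $m=k-|\sigma|$. Put $Z=\sigma+z_J$. If $|Z|<k$, the term is $0$. Otherwise it is the cost of $Z$ when the variable $\sigma+z_I$ has value $a_I$ for every $u$-subset $I$ of $J$, and all other variables have their values under $g$.

\begin{algorithm}[ht]
\caption{{\sf NearestCodeword}$(f,\ve)$: the top-level procedure for an instance with a $\kappa$-cone. It uses the parameters above with $K=2\kappa$.}
\begin{algorithmic}[1]
\State Draw the cone $\Lambda$ and set $g_0\gets\Lambda f$
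\For{$r=1,\dots,T$, where $T=\lceil\rho^{-1}\ln(2(\kappa+1)/\ve)\rceil$}
\State $g_r\gets{\sf BatchImprove}(g_{r-1})$, with fresh randomness
\EndFor
\State \Return $g_T$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{{\sf BatchImprove}$(g)$: proposes and tests a move at every face, then applies a random fraction of the accepted moves. The four objects in lines 1--4 are independent of one another and are shared by all faces.}
\begin{algorithmic}[1]
\State Draw a list $S$ of uniform vertices, long enough for {\sf AdditiveSolve} at every order $u\le t$
\State Draw a $k$-wise independent uniform coloring $\chi:V\to[P]$
\State Draw independent uniform test tuples $x^1,\dots,x^s\in V^k$
\State Mark faces \emph{active}, pairwise independently, each with probability $p$
\For{each face $\sigma$}
\State $g^\sigma\gets{\sf Propose}(g,\sigma,S,\chi)$
\State $Z_i\gets\sigma+(x^i_1,\dots,x^i_{k-|\sigma|})$ for $i=1,\dots,s$
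\State $\sigma$ is \emph{accepted} if $\sum_i\big(c_{Z_i}(g)-c_{Z_i}(g^\sigma)\big)\ge\theta s/2$
\State $\sigma$ \emph{fires} if it is accepted and active
\EndFor
\For{each variable $\tau$}
\State $g'(\tau)\gets g^\sigma(\tau)$ if $\sigma$ is the only subset of $\tau$ that fires, and $g'(\tau)\gets g(\tau)$ otherwise
\EndFor
\State \Return $g'$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{{\sf Propose}$(g,\sigma,S,\chi)$: turns a strategy for $G(g,\sigma)$ into a move at $\sigma$.}
\begin{algorithmic}[1]
\State $h\gets{\sf AdditiveSolve}$ on $G(g,\sigma)$ with sample $S$ and $\xi=\theta/16$
\State $g^\sigma\gets g$
\For{each variable $\tau\supseteq\sigma$ such that $\chi$ is injective on $\tau\setminus\sigma$}
\State $I\gets\chi(\tau\setminus\sigma)$; for $i\in I$ let $z_i$ be the vertex of $\tau\setminus\sigma$ with color $i$
\State $g^\sigma(\tau)\gets h_I(z_I)$
\EndFor
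\State \Return $g^\sigma$
\end{algorithmic}
\end{algorithm}

The coloring and the active marks are generated in the standard way, by random polynomials of degree less than $k$ over a binary field of size $\poly(n/\ve)$.

\begin{theorem}\label{thm:main}
Fix $k$, $t$, $A$ and $\kappa$, and consider an instance with a $\kappa$-cone. This includes Nearest Coboundary, with $t=d$. The algorithm {\sf NearestCodeword}:
\begin{enumerate}[label=\roman*.]
\item returns $g$ with $\E\,\cost(g)\le(1+\ve)\OPT$;
\item computes each value $g(\tau)$ in time $2^{\poly(1/\ve)}$ from the input inside $\tau\cup S^*$, where $S^*$ is one random set of $\poly(1/\ve)$ vertices, and so takes total time $n^t2^{\poly(1/\ve)}$ and makes $n^t\poly(1/\ve)$ non-adaptive queries;
\item can be made deterministic, with running time $n^{\poly(1/\ve)}$.
\end{enumerate}
\end{theorem}

The excess $\cost(g)-\OPT$ is nonnegative. By Markov's inequality, running the algorithm with $\ve/3$ gives a $(1+\ve)$-approximation with probability at least $2/3$.

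\subsection{Proof of Correctness}

Throughout this subsection the instance is $K$-stable and $g$ is a fixed assignment. Call a face $\sigma$ \emph{promising} if some move at $\sigma$ has gain at least $\theta w(\sigma)$. The argument has three parts.
\begin{itemize}
\item If $g$ is far from optimal, the promising faces have large total weight (Lemmas~\ref{lem:pieces} and~\ref{lem:promising}).
\item A promising face usually yields a good accepted move, and bad moves are rarely accepted (Lemmas~\ref{lem:propose} and~\ref{lem:test}).
\item The moves that fire interfere little with one another (Lemma~\ref{lem:round}).
\end{itemize}

\begin{lemma}\label{lem:pieces}
Every family $D$ of $t$-sets can be partitioned into pieces $D_1,\dots,D_r$, with distinct associated faces $\sigma_1,\dots,\sigma_r$, so that:
\begin{enumerate}[label=(\alph*)]
\item every member of $D_i$ contains $\sigma_i$, and $|D_i|\ge(\gamma n)^{t-|\sigma_i|}$;
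\item at most $2^t\gamma n^{k-t}|D|$ of the $k$-sets are \emph{mixed}, meaning that they contain members of two different pieces.
\end{enumerate}
\end{lemma}
\begin{proof}
Run phases $j=0,1,\dots,t$. In phase $j$, while some $j$-set $\sigma$ is contained in at least $(\gamma n)^{t-j}$ remaining members of $D$, remove all remaining members that contain $\sigma$ and make them the next piece. The threshold in phase $t$ is $1$, so every member is removed. No face is used twice. This gives (a).

Charge each mixed $k$-set $Z$ to the earliest piece $D_i$ with a member in $Z$, and let $j=|\sigma_i|$. Then $Z$ contains $\sigma_i$ and a member $\tau$ of a later piece. This $\tau$ does not contain $\sigma_i$, since otherwise it would have been removed with $D_i$. So $\pi=\tau\cap\sigma_i$ has size $\ell<j$.

There are at most $2^t$ choices for $\pi$. The set $\tau$ survived phase $\ell$, so given $\pi$ there are fewer than $(\gamma n)^{t-\ell}$ choices for $\tau$. The set $\sigma_i\cup\tau$ has $j+t-\ell$ elements, so it lies in at most $n^{k-j-t+\ell}$ of the $k$-sets. For each $\pi$, the number of choices for $Z$ is therefore at most
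\[
\gamma^{t-\ell}n^{k-j}\le\gamma\,(\gamma n)^{t-j}\,n^{k-t}\le\gamma n^{k-t}|D_i| .
\]
Summing over $\pi$ and $i$ gives (b).
\end{proof}

\begin{lemma}\label{lem:promising}
$\displaystyle\sum_{\sigma\text{ promising}}w(\sigma)\ge(1-\alpha)\cost(g)-\OPT$.
\end{lemma}
\begin{proof}
By stability there is an optimal $g^*$ such that the family $D$ of variables on which $g$ and $g^*$ differ satisfies $n^{k-t}|D|\le K\cost(g)$. Apply Lemma~\ref{lem:pieces} to $D$. Let $g^{(i)}$ equal $g^*$ on $D_i$ and $g$ elsewhere. This is a move at $\sigma_i$.

If $Z$ is not mixed, then
\[
\sum_i\big(c_Z(g)-c_Z(g^{(i)})\big)=c_Z(g)-c_Z(g^*).
\]
If $Z$ is mixed, the left side is at least $-\binom kt$ and the right side is at most $1$, so the left side falls short by at most $2^k$. Summing over $Z$ and using (b),
\[
\sum_i\gain(g^{(i)})\ge\cost(g)-\OPT-2^{k+t}\gamma K\cost(g).
\]
If $\sigma_i$ is not promising, then (a) gives
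\[
\gain(g^{(i)})<\theta w(\sigma_i)\le\gamma^{t+1}n^{k-|\sigma_i|}\le\gamma n^{k-t}|D_i|.
\]
These terms total at most $\gamma K\cost(g)$. Every other term is at most $w(\sigma_i)$, and the $\sigma_i$ are distinct. The lemma follows because $(2^{k+t}+1)\gamma K\le4^k\gamma K=\alpha$.
\end{proof}

We next show that the algorithm finds the moves that Lemma~\ref{lem:promising} provides.

\begin{lemma}\label{lem:propose}
If $\sigma$ is promising, then $\gain(g^\sigma)\ge\frac34\theta w(\sigma)$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
Let $m=k-|\sigma|$ and let $\hat g$ be a move at $\sigma$ of maximum gain. Consider the strategy in which each player $I$ of size $t-|\sigma|$ answers $\hat g(\sigma+z_I)$ whenever $\sigma+z_I$ is a $t$-set. By \eqref{eq:mean} its value is $\cost_\sigma(\hat g)/w(\sigma)$. Hence the strategy $h$ in {\sf Propose} satisfies $\E\,\val(h)\le\cost_\sigma(\hat g)/w(\sigma)+\theta/16$.

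Fix $h$ and take $x\in V^m$ with $|\sigma+x|=k$. The map $\lambda:i\mapsto\chi(x_i)$ is a uniform map from $[m]$ to $[P]$. It fails to be injective with probability at most $m^2/P\le\theta/16$, and otherwise it is a uniform injection. In the latter case $c_{\sigma+x}(g^\sigma)$ is the term of the loss of $h$ with $J=\lambda([m])$ and $z_{\lambda(i)}=x_i$. When $|\sigma+x|<k$, both this term and $c_{\sigma+x}$ vanish. For a uniform $x$ and a uniform injection $\lambda$, the pair $(J,z_J)$ is uniform. Thus \eqref{eq:mean} gives
\[
\E_\chi\cost_\sigma(g^\sigma)/w(\sigma)\le\val(h)+\theta/16.
\]
So the nonnegative variable $\gain(\hat g)-\gain(g^\sigma)$ has mean at most $\theta w(\sigma)/8$. By Markov's inequality it exceeds $\theta w(\sigma)/4$ with probability at most $1/2$.
\end{proof}

Call the face $\sigma$ \emph{useful} if $\gain(g^\sigma)\ge\theta w(\sigma)/4$.

\begin{lemma}\label{lem:test}
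A promising face is accepted and useful with probability at least $1/4$. Any face $\sigma$ is accepted but not useful with probability at most $\beta\cost_\sigma(g)/w(\sigma)$.
\end{lemma}
\begin{proof}
Condition on $g^\sigma$. The $s$ terms in the test are independent, lie in $[-1,1]$, and have mean $\gain(g^\sigma)/w(\sigma)$ by \eqref{eq:mean}. By Hoeffding's inequality and \eqref{eq:s}, their average deviates from its mean by $\theta/4$ or more in a given direction with probability at most $e^{-\theta^2s/32}\le\beta^2/s^2\le1/2$. Together with Lemma~\ref{lem:propose}, this proves the first claim.

For the second, let $a=\cost_\sigma(g)/w(\sigma)$ and suppose that $\sigma$ is not useful. If $a\ge\beta/s^2$, the acceptance probability is at most $\beta^2/s^2\le\beta a$. Suppose instead that $a<\beta/s^2$. Since $\theta s/2\ge2$, acceptance requires $c_{Z_i}(g)=1$ for at least two indices $i$. These events are independent and each has probability $a$. So the acceptance probability is at most $s^2a^2\le\beta a$.
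\end{proof}

\begin{lemma}\label{lem:round}
Let $g'={\sf BatchImprove}(g)$ and $B=\OPT/(1-2\alpha)$. Then
\[
\E\,\cost(g')-B\le(1-\rho)\big(\cost(g)-B\big).
\]
\end{lemma}
\begin{proof}
For a $k$-set $Z$, let $F_Z$ count the faces in $Z$ that fire. If $F_Z=0$, then $g'=g$ inside $Z$. If $\sigma$ is the only face in $Z$ that fires, then $g'=g^\sigma$ inside $Z$. Therefore
\[
c_Z(g)-c_Z(g')\ge\sum_{\sigma\subseteq Z\text{ fires}}\big(c_Z(g)-c_Z(g^\sigma)\big)-2F_Z(F_Z-1)
\]
holds with equality when $F_Z\le1$. It also holds when $F_Z\ge2$, since then the left side is at least $-1$, the sum is at most $F_Z$, and $F_Z+1\le2F_Z(F_Z-1)$.

Condition on everything except the active marks, and let $N_Z\le2^k$ count the accepted faces in $Z$. Pairwise independence gives $\E[F_Z(F_Z-1)]\le2^kp^2N_Z$. Also $\sum_ZN_Z\le\sum_{\sigma\text{ accepted}}w(\sigma)$. Summing over $Z$ and using $2^{k+1}p\le\theta/8$, the conditional expected decrease in cost is at least
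\[
p\sum_{\sigma\text{ accepted}}\Big(\gain(g^\sigma)-\frac\theta8w(\sigma)\Big).
\]
A useful face contributes at least $\theta w(\sigma)/8$ to this sum, and any other face at least $-2w(\sigma)$. Now remove the conditioning. By Lemmas~\ref{lem:test} and~\ref{lem:promising}, and because $\sum_\sigma\cost_\sigma(g)\le2^k\cost(g)$,
\begin{align*}
\cost(g)-\E\,\cost(g')
&\ge p\Big(\frac\theta{32}\sum_{\sigma\text{ promising}}w(\sigma)-2\beta\sum_\sigma\cost_\sigma(g)\Big)\\
&\ge\frac{p\theta}{32}\big((1-\alpha)\cost(g)-\OPT\big)-2^{k+1}p\beta\cost(g)\\
&=\frac{p\theta}{32}\big((1-2\alpha)\cost(g)-\OPT\big)=\rho\big(\cost(g)-B\big).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}i]
The instance is $2\kappa$-stable by Lemma~\ref{lem:cone}. Each batch uses fresh randomness, so Lemma~\ref{lem:round} applies to $g_r$ conditionally on $g_{r-1}$. We have $B=\OPT/(1-\ve/4)\le(1+\ve/2)\OPT$. By induction,
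\begin{equation}\label{eq:final}
\E\,\cost(g_T)\le(1+\ve/2)\OPT+e^{-\rho T}\,\E\,\cost(g_0).
\end{equation}
By Lemma~\ref{lem:cone} and the choice of $T$, the last term is at most $(\ve/2)\OPT$.
\end{proof}

\subsection{Number of Queries and Running Time}

\begin{lemma}\label{lem:local}
Let $U\subseteq V$ contain all vertices drawn in lines 1 and 3 of a call to {\sf BatchImprove}. Given the randomness of the call, the restriction of $g'$ to $U$ can be computed from the restrictions of $g$ and of the constraints to $U$, in time $|U|^t2^{\poly(K/\ve)}$.
\end{lemma}
\begin{proof}
Let $\sigma\subseteq\tau\subseteq U$, with $|\tau|=t$. By Theorem~\ref{thm:add}, computing $g^\sigma(\tau)$ takes time $2^{\poly(K/\ve)}$ and evaluates the loss of $G(g,\sigma)$ only at points of $U^P$. Each such evaluation involves only constraints and variables inside $U$. The test sets $Z_i$ of a face $\sigma\subseteq U$ also lie in $U$, so we can decide whether $\sigma$ fires. Finally, $g'(\tau)$ depends only on $g(\tau)$ and on the faces contained in $\tau$.
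\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}ii and iii]
Let $S^*$ consist of the vertices that specify $\Lambda$ and those drawn in all $T$ batches. Then $|S^*|=\poly(1/\ve)$, and $S^*$ does not depend on the input. To compute $g_T(\tau)$, put $U=\tau\cup S^*$, compute $g_0$ inside $U$, and apply Lemma~\ref{lem:local} $T$ times. This reads at most $|U|^k=\poly(1/\ve)$ entries of $f$ and takes time $2^{\poly(1/\ve)}$. There are at most $n^t$ variables, which proves ii.

The whole run uses $\poly(1/\ve)$ random vertices and field elements, so it has $n^{\poly(1/\ve)}$ possible outcomes. The cheapest outcome costs at most the expectation. Trying them all proves iii.
\end{proof}

Because the queries are non-adaptive, the algorithm also runs in one pass over a stream of updates to $f$, storing $n^t\poly(1/\ve)$ entries.

\section{Other Problems}\label{sec:other}

Given an array $f:[\ell]^k\to A$ and $1\le t<k$, the \emph{switching problem} asks for functions $g_I:[\ell]^I\to A$, one for each $t$-subset $I$ of $[k]$, that minimize the number of points $x$ with $f(x)\ne\sum_Ig_I(x_I)$. For $A=\mathbb Z_2$ and $t=k-1$, this is the Gale--Berlekamp game with line switches.

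\begin{theorem}
For fixed $k$, $t$ and $A$, the switching problem has a randomized algorithm with expected ratio $1+\ve$ and time $\ell^t2^{\poly(1/\ve)}$. It also has a deterministic polynomial-time approximation scheme.
\end{theorem}
\begin{proof}
Take $V=[k]\times[\ell]$, so $n=k\ell$, and identify a point $x$ with the $k$-set $\{(i,x_i):i\in[k]\}$. Put $\partial g(x)=\sum_Ig_I(x_I)$. On all other $k$-sets let $f$ and $\partial g$ vanish. The variables that do not correspond to some $x_I$ are dummies, which $\Lambda$ will set to zero. By Theorem~\ref{thm:main} it suffices to give a cone.

Draw a uniform $v\in[\ell]^k$. For an array $e$ and $J\subseteq[k]$, define
\[
e^J(x_J)=\sum_{H\subseteq J}(-1)^{|J\setminus H|}\,e(x_H,v_{[k]\setminus H}).
\]
M\"obius inversion gives $\sum_Je^J=e$. If $e$ does not depend on some coordinate in $J$, then $e^J=0$. Hence $(\partial g)^J=0$ whenever $|J|>t$.

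For each $J$ with $|J|\le t$, fix a $t$-set $I(J)\supseteq J$, and put $(\Lambda e)_I=\sum_{J:I(J)=I}e^J$. Then $\partial\Lambda e=\sum_{|J|\le t}e^J$, so $\partial\Lambda\partial=\partial$. The value $(\Lambda e)_I(x_I)$ is zero unless $e(x_H,v_{[k]\setminus H})\ne0$ for some $H\subseteq I$. For uniform $x_I$ and $v$, each of these $2^t$ points is uniform. Therefore
\[
\E|\Lambda e|\le\binom kt2^t\ell^t\,\frac{|e|}{\ell^k}\le(3k)^k\,\frac{|e|}{n^{k-t}} .\qedhere
\]
\end{proof}

Without a cone we lose the good starting point, but logarithmically many batches make up for it.

\begin{theorem}\label{thm:stable}
For fixed $k$, $t$ and $\Sigma$, a $(1+\ve)$-approximation for a $K$-stable subset CSP can be found deterministically in time $n^{\poly(K/\ve)}$.
\end{theorem}
\begin{proof}
Start from any assignment. In each round, try all outcomes of {\sf BatchImprove} and keep the cheapest. Then Lemma~\ref{lem:round} and \eqref{eq:final} hold without expectations. After $\lceil\rho^{-1}\ln(2n^k/\ve)\rceil$ rounds the cost is at most $(1+\ve/2)\OPT+\ve/2$. Costs are integers, so this is at most $(1+\ve)\OPT$ both when $\OPT\ge1$ and when $\OPT=0$.
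\end{proof}

For example, let $X$ be a $d$-dimensional complex on $n$ vertices that is a dense coboundary expander in the following sense: for a constant $0<\eta\le1$, every $(d-1)$-cochain $h$ is within Hamming distance $|\delta h|/(\eta n)$ of a cocycle. Regard the sets outside $X$ as dummy variables and constraints of cost zero. Given $g$ and an optimal $g^\circ$, let $z$ be the cocycle nearest to $g^\circ-g$. Then $g^\circ-z$ is optimal and differs from $g$ on at most $2\cost(g)/(\eta n)$ variables. So Nearest Coboundary on $X$ is $(2/\eta)$-stable and has an approximation scheme.

Locality also lets us estimate the optimum.

\begin{theorem}
Let $f$ be a $d$-cochain of the complete complex, let $\Delta=\OPT/\binom n{d+1}$, and let $0<\zeta\le1$. With $\poly(1/\ve)/\zeta$ non-adaptive queries, one can estimate $\Delta$ to within $\ve\max(\Delta,\zeta)$ with probability at least $2/3$.
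\end{theorem}
\begin{proof}
Let $g$ be the output of {\sf NearestCodeword} with accuracy $\ve/12$. With probability at least $5/6$, the fraction $\Delta'$ of constraints that $g$ violates lies in $[\Delta,(1+\ve/2)\Delta]$. Evaluate $c_Z(g)$ on $\lceil36/(\ve^2\zeta)\rceil$ independent uniform sets $Z$, each with $\poly(1/\ve)$ queries by Theorem~\ref{thm:main}ii. Since $\Delta'\le\frac32\Delta$, Chebyshev's inequality shows that the average is within $\frac\ve2\max(\Delta,\zeta)$ of $\Delta'$ with probability at least $5/6$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Query lower bound}

\begin{theorem}
Let $|A|\ge2$. An algorithm for Nearest Coboundary that achieves any finite ratio with probability at least $2/3$ needs at least $\binom{n-1}d$ queries.
\end{theorem}
\begin{proof}
Fix a vertex $v$. If $g$ vanishes on the sets containing $v$, then $\delta g(v,y)=g(y)$. So there are at least $|A|^{\binom{n-1}d}$ coboundaries. Let $f$ be a uniform coboundary. The algorithm must return $g$ with $\delta g=f$. Once its random bits are fixed, an algorithm making $Q$ queries has at most $|A|^Q$ possible outputs. If $Q<\binom{n-1}d$, it therefore succeeds with probability at most $1/2$.
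\end{proof}

\subsection{Computational lower bounds}

\begin{theorem}
For every $d\ge1$, Nearest Coboundary over $\mathbb Z_2$ is NP-hard. Hence it has no fully polynomial approximation scheme unless $\mathrm P=\mathrm{NP}$.
\end{theorem}
\begin{proof}
For $d=1$ the problem is correlation clustering with at most two clusters, which is NP-hard \cite{SST,GG}. We reduce dimension $d$ to dimension $d+1$. Given a $d$-cochain $f$ on $V$ with $n\ge d+2$, add a vertex $o$. Define a $(d+1)$-cochain $f'$ by $f'(o,x)=f(x)$, and let $f'$ vanish inside $V$.

A solution $g$ for $f'$ is a pair consisting of the $(d-1)$-cochain $a=g_o$ on $V$ and the restriction $b$ of $g$ to $V$. Its cost is $|f-b+\delta a|+|\delta b|$. Taking $b=0$ shows that $\OPT(f')\le\OPT(f)$. Conversely, by \eqref{eq:cone} and averaging, some $v\in V$ has $|b-\delta(b_v)|\le(d+2)|\delta b|/n\le|\delta b|$. Then
\[
|f-\delta(b_v-a)|\le|f-b+\delta a|+|\delta b| ,
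\]
so the two optima are equal. The last claim holds because the optimum is a polynomially bounded integer.
\end{proof}

A constraint is \emph{fragile} if changing any one variable of a satisfying assignment violates it. Coboundary constraints are fragile. For $t=1$, fragility and density suffice for an approximation scheme \cite{KS}. This fails for $t=2$, so Theorem~\ref{thm:stable} cannot assume fragility in place of stability.

\begin{theorem}
For subset CSPs with $t=2$, $k=3$, $|\Sigma|=9$ and a fragile constraint on every triple, it is NP-hard to decide whether $\OPT=0$.
\end{theorem}
\begin{proof}
Take a graph on $n\ge3$ vertices. The variable of a pair assigns one of three colors to each of its two vertices. The constraint on a triple requires its three variables to agree on the color of each vertex, and requires adjacent vertices of the triple to have different colors. Changing one variable breaks the agreement, so the constraint is fragile. Any two intersecting pairs lie in a triple. Hence $\OPT=0$ exactly when the graph is $3$-colorable.
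\end{proof}

\appendix
\section{Description of {\sf AdditiveSolve}}\label{app}

Replacing one block of variables at a time by its best response to a sample is a standard method for dense CSPs \cite{GGR} and free games \cite{AIM}. Here the players' questions overlap, so a sampled response still depends on unknown functions. These functions have fewer arguments, and we let smaller players supply them.

\begin{proof}[Proof of Theorem~\ref{thm:add}]
We use one sampling bound. Suppose that at most $2^b$ functions with values in $[0,1]$ are evaluated at the same $R$ independent random points. By Hoeffding's lemma, the largest deviation of an empirical mean from its true mean has expectation at most $\sqrt{(b+1)/R}$. So, in expectation, the true mean of the empirical minimizer exceeds the least true mean by at most
\begin{equation}\label{eq:erm}
2\sqrt{(b+1)/R}.
\end{equation}
Ties between minimizers are always broken by a fixed order.

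We induct on $u$. If $u=0$, there is one player, who sees nothing. We return the empirical minimizer on $\lceil4(b+1)/\xi^2\rceil$ uniform points of $V^P$.

Let $u\ge1$. Let $I_1,\dots,I_N$ be the players of size $u$, and let $M\le(P+1)^u$ be the total number of players. Put $R=\lceil16N^2(b+1)/\xi^2\rceil$. Draw independent uniform points $s^{i,r}\in V^P$ for $i\le N$ and $r\le R$. For $y\in V^{I_i}$, let $y\circ s^{i,r}$ be the point that agrees with $y$ on $I_i$ and with $s^{i,r}$ elsewhere.

\emph{A game of lower order.} The new game has the players $H$ with $|H|<u$. An answer of $H$ consists of an element $a_H\in\Sigma_H$ together with \emph{hints}. There is one hint $a^{i,r}_J\in\Sigma_J$ for each triple $(i,r,J)$ in which $J\ne I_i$ is an old player and $I_i\cap J=H$. Since $|I_i\cap J|<u$ whenever $J\ne I_i$, each such triple is served by exactly one new player. An answer has at most $b'=b(1+NRM)$ bits.

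Given a point $z$ and the new answers, define for each $i$
\begin{equation}\label{eq:resp}
a_{I_i}=\operatorname*{argmin}_{a\in\Sigma_{I_i}}\ \sum_{r=1}^RL\Big(z_{I_i}\circ s^{i,r},\ \big(a,(a^{i,r}_J)_{J\ne I_i}\big)\Big),
\end{equation}
where $a$ is the answer of $I_i$. The new loss $L'$ is $L(z,(a_I)_I)$. The right side of \eqref{eq:resp} depends only on $z_{I_i}$ and on the answers of players $H\subset I_i$. Hence every strategy for the new game induces a strategy for the old game with the same value.

\emph{The optimum barely increases.} Let $h^{(0)}$ be optimal for the old game. Obtain $h^{(i)}$ from $h^{(i-1)}$ by changing only the function of player $I_i$. On question $y$, this player now gives the answer \eqref{eq:resp} with $z_{I_i}=y$ and
\begin{equation}\label{eq:hint}
a^{i,r}_J=h^{(i-1)}_J\big((y\circ s^{i,r})_J\big).
\end{equation}
The strategy $h^{(i-1)}$ is independent of $s^{i,1},\dots,s^{i,R}$. For each fixed $y$, the new answer is therefore an empirical minimizer of the conditional expected loss given $z_{I_i}=y$, with the other players following $h^{(i-1)}$. By \eqref{eq:erm}, $\E\,\val(h^{(i)})\le\E\,\val(h^{(i-1)})+\xi/(2N)$. Thus $\E\,\val(h^{(N)})\le\opt+\xi/2$.

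Once the samples are fixed, the hint \eqref{eq:hint} depends on $y$ only through its coordinates in $I_i\cap J$. The new player $H=I_i\cap J$ can therefore supply it. Let every new player $H$ supply these hints together with $a_H=h^{(0)}_H(z_H)$. This strategy induces $h^{(N)}$. Hence the optimum of the new game has expectation at most $\opt+\xi/2$.

\emph{The algorithm.} Solve the new game recursively, with error $\xi/2$ and fresh samples, and return the induced strategy. Its expected value is at most $\opt+\xi$. We have $b'=\poly(Pb/\xi)$ and the recursion has fixed depth $u$, so the total number of sampled vertices is $\poly(Pb/\xi)$.

One evaluation of $L'$ at $z$ takes $NR2^b+1$ evaluations of $L$, at points whose coordinates come from $z$ and the samples. To compute $h_I(z_I)$, we compute the recursive answers of the new players $H\subseteq I$, and then apply \eqref{eq:resp} if $|I|=u$. By induction this takes time $2^{\poly(Pb/\xi)}$ and evaluates $L$ only at points whose coordinates come from $z_I$ and the samples.
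\end{proof}

\end{document}
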